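\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{prb}[theorem]{Problem}
\newtheorem{con}[theorem]{Convention}

\newcommand\f[1]{{\mathfrak{#1}}}
\newcommand\mc[1]{\mathcal{#1}}
\newcommand\F{\mathbb F}
\newcommand\Zn{\mathbb Z_n}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\seq{\subseteq}
\DeclareMathOperator\Th{Th}
\DeclareMathOperator\val{val}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Dif{Dif}

\begin{document}

\title{Set theory is the theory of a finite relation algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tarski and Givant \cite{TG} showed that set theory and arithmetic can be formalized in the calculus of relations. The relation algebras behind their formalization are infinite. Lyndon \cite{Ly} constructed finite relation algebras whose representations are the affine planes of a given order, and this description underlies the non-finite axiomatizability theorems of Monk \cite{Mo} and of Givant and Andr\'eka \cite{GA}.

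By the \emph{theory} of a finite relation algebra we mean the first-order theory of its square representations. We prove that a consistent sequential theory is bi-interpretable with the theory of a finite integral relation algebra if and only if it is finitely axiomatizable. For the usual finitely axiomatized systems of set theory and arithmetic we obtain definitional equivalence. Thus the models of G\"odel--Bernays set theory are, after a change of primitive notions, exactly the square representations of one finite relation algebra. A companion theorem applies to every satisfiable sentence, and matches its ordered finite models one-to-one with finite representations.
\end{abstract}

\maketitle

\section{Introduction}

A finite simple relation algebra $\f A$ is given by a table of products of its atoms. A square representation of $\f A$ colours the ordered pairs from some set with atoms, and the table dictates which triangles are forbidden and which must occur on each edge. These requirements form a finite set $\Th(\f A)$ of three-variable sentences. Describing its models is a basic task of the subject; see \cite{AM}, and \cite{At} for recent work. The classical example is due to Lyndon \cite{Ly}. For the algebra of a projective line with $k+1\ge4$ points, the models are the affine planes of order $k$ with labelled parallel classes. Monk \cite{Mo} deduced from this that the representable relation algebras are not finitely axiomatizable, and Givant and Andr\'eka \cite{GA} used the same algebras to prove the corresponding theorem for coset relation algebras. Which other theories can play the role of the theory of affine planes?

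Tarski and Givant \cite{TG} showed that the calculus of relations can express all of set theory, but the algebra of relations generated by membership is infinite. Finite tables are known to encode hard decision problems. Hirsch and Hodkinson \cite{HH} proved that the consistency of $\Th(\f A)$ is undecidable. Grohe \cite{Gr} proved that, for $k\ge 3$, the least finite model of a complete $k$-variable theory is not recursively bounded in its number of types. Neither theorem identifies the models with those of a theory given in advance. There is an evident obstacle to doing so: all square representations of $\f A$ satisfy the same three-variable sentences. The table has to enforce the axioms of the given theory while recording nothing that distinguishes one of its models from another.

We show that this can be done for every finitely axiomatized theory that codes finite sequences. For a consistent sequential theory $T$, Theorem~\ref{T:main} states that
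\[
\begin{gathered}
\text{$T$ is finitely axiomatizable}\\
\Longleftrightarrow\quad
\text{$T$ is bi-interpretable with $\Th(\f A)$ for a finite integral $\f A$.}
\end{gathered}
\]
No induction, choice, or extensionality is assumed. If the coding can be made extensional, then $T$ and $\Th(\f A)$ are definitionally equivalent (Theorem~\ref{T:defeq}). In G\"odel--Bernays set theory, for instance, finitely many definable binary relations form the atoms of a relation algebra, membership is definable from them, and their table is a complete list of axioms for the theory. Theorem~\ref{T:all} treats arbitrary satisfiable sentences and their finite models.

The construction was suggested by the two ingredients of \cite{GA}, group operations shifted by cosets and Lyndon's geometries. In a coset relation algebra a shift changes the algebra. We spread shifts over the lines of an affine plane in such a way that they change only the representation. Hiding linear information from finitely many variables by means of torsors is the method of Cai, F\"urer, and Immerman \cite{CFI}, and its rigid form is due to Gurevich and Shelah \cite{GS}. We add a layer of torsors for Heisenberg groups, which forces the hidden values to satisfy quadratic equations (Sections~\ref{S:covers} and~\ref{S:algebra}). Section~\ref{S:univ} passes from such equations to universal sentences, and Section~\ref{S:seq} deals with existential quantifiers. There we also use Solovay's method of shortening cuts (see \cite{Pu,HP}) and two results of Friedman and Visser \cite{FV}.

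\section{Towers and bilinear systems}

All signatures are finite, and auxiliary theories may have several sorts. Unless a single model has been fixed, \emph{definable} means definable without parameters, uniformly in all models under discussion. Definable sets may be finite disjoint unions of sets of tuples, taken modulo definable equivalence relations. Two theories are \emph{bi-interpretable} if each model of either one defines a model of the other, and both round trips are definably isomorphic to the identity. This preserves finite axiomatizability, and it gives a bijection between isomorphism types of models that preserves finiteness and automorphism groups. Two one-sorted theories are \emph{definitionally equivalent} if they have a common extension by definitions.

For a finite simple relation algebra $\f A$, the theory $\Th(\f A)$ has a binary relation symbol for each atom. It says that these relations are non-empty, that they partition the square of the universe, and that identity, converse, and composition behave as in $\f A$. Its models are the square representations of $\f A$, which we simply call \emph{representations}. The algebra is \emph{integral} if its identity element is an atom.

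Let $\F$ be the two-element field, with the form $\ip ab=ab$. A \emph{space} is a vector space over $\F$ with an alternating bilinear form and a set of non-zero vectors, said to be \emph{marked}. There are three \emph{kinds} of spaces. A \emph{plain} space has no marked vector, a \emph{pointed} space has exactly one, and in a \emph{free} space the marking is unrestricted. Embeddings preserve the form, and they preserve and reflect marks.

\begin{df}
A \emph{pretower} consists of $\F$ and a finite list of further sorts. Each of these is a disjoint union of spaces $V_b$ of one kind, with one space for each tuple $b$ of elements of earlier sorts that satisfies a given quantifier-free formula. The tuple $b$, which may be empty, is the \emph{index} of the space. The kinds and the formulas make up the \emph{type} of the pretower. The language is relational: it has predicates for $0$ and $1$ in $\F$, the relations $v\in V_b$, the marks, and the graphs of the additions and forms. A \emph{tower} is a pretower in which all forms are non-degenerate and every free space has a marked vector.
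\end{df}

Fix a type. A set generates a sub-pretower, obtained by closing under entries of indices and then, sort by sort, adding zeros, marked vectors of pointed spaces, and sums. Its size is computably bounded in the number of generators. The sub-pretowers generated by the empty set are all isomorphic.

A space $V$ is \emph{$d$-rich} if, whenever $D\seq D'$ are spaces of its kind of dimension at most $d$, every embedding of $D$ into $V$ extends to $D'$. A non-degenerate plain or pointed space of dimension at least $2d$ is $d$-rich. Indeed, if $\dim D<d$, then the vectors inducing a given functional on $D$ form a coset with more than $|D|$ elements. A random marking of a countably infinite non-degenerate space is almost surely $d$-rich for all $d$.

A tower is \emph{$d$-rich} if all its spaces are. If $\f D\seq\f D'$ are pretowers with at most $d$ elements, then every embedding of $\f D$ into a $d$-rich tower extends to $\f D'$, as one sees by treating the sorts in order.

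\begin{df}
A \emph{bilinear system}, on towers of a given type, consists of finitely many names of unknowns and of equations, each with a quantifier-free formula, together with the data below. An \emph{unknown} $p$, or an \emph{equation} $e$, is a name together with a tuple of \emph{parameters} that satisfies its formula.
\begin{enumerate}
\item[(i)] An unknown $p$ has a range $V_p$. This is either $\F$ or a space whose index is a list of parameters of $p$.
\item[(ii)] An equation $e$ has a list $p_1,\dots,p_k$ of unknowns, whose parameters are lists of parameters of $e$. Put $V_e=V_{p_1}\times\dots\times V_{p_k}$.
\item[(iii)] An equation $e$ has a bilinear form $Q_e\colon V_e\times V_e\to\F$ and a constant $c_e\in\F$. They are given by terms built with the additions and forms from $0$, $1$, the parameters of $e$, and (for $Q_e$) the components of the arguments.
\end{enumerate}
The lists and terms depend only on the name. If $a$ assigns to each unknown $p$ an element $a_p$ of $V_p$, write $a_e=(a_{p_1},\dots,a_{p_k})$. Call $a$ a \emph{solution} if $Q_e(a_e,a_e)=c_e$ for all $e$.
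\end{df}

An unknown or equation is \emph{over} a sub-pretower if its parameters lie there. Embeddings of pretowers preserve all the data of the definition.

\begin{con}\label{Co:star}
Every system has an unknown $*$ with range $\F$ and the equation $a_*a_*=1$. After multiplying linear terms by $a_*$, we may therefore use arbitrary equations of degree at most two.
\end{con}

\section{Covers}\label{S:covers}

Fix a bilinear system and an odd prime $q$. The value $q=3$ suffices for the bi-interpretations. Let $I$ be the set of points of the affine plane over the field of order $q$, with some linear order.

Suppose that $\alpha\in\F^I$ has sum zero on every line. Summing over a parallel class gives $\sum_j\alpha_j=0$. Summing over the lines through $i$ gives $\sum_j\alpha_j+q\alpha_i=0$, so $\alpha=0$. Consequently there is a set $K_0$ of $q^2$ lines such that
\begin{equation}\tag{B}\label{Eq:B}
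\alpha\longmapsto\Bigl(\sum_{i\in\kappa}\alpha_i\Bigr)_{\kappa\in K_0}
\quad\text{is a bijection from $V^I$ to $V^{K_0}$}
\end{equation}
for every vector space $V$ over $\F$. Choose one more line, call it $\infty$, and put $K=K_0\cup\{\infty\}$. Put $u_\infty=1$, and $u_\kappa=0$ for $\kappa\in K_0$. From now on a \emph{line} is a member of $K$. By \eqref{Eq:B}, every point is on a line.

Let $n=|K|^2$. An Euler circuit of the complete directed graph on $K$, with loops, gives a cyclic sequence $(\ell_g:g\in\Zn)$ in which every ordered pair of lines occurs as $(\ell_g,\ell_{g+1})$.

A \emph{cyclic solution} is a sequence $(a^g:g\in\Zn)$ of assignments with $Q_e(a^g_e,a^{g+1}_e)=c_e$ for all $g$ and $e$. To \emph{rotate} it is to add a constant to all superscripts. We enlarge the system so that cyclic solutions correspond to solutions. Add unknowns with values $z_c\in\F$, for $c\in\Zn$, and add the following equations, in which a prime indicates the second argument of the form:
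\begin{gather*}
\ip{a_p}{v}a'_*+a_*\ip{a'_p}{v}=0\qquad(\text{$p$ an old unknown, } v\in V_p),\\
z_ca'_*+a_*z'_{c+1}=0,\qquad \Bigl(\sum_c z_c\Bigr)a'_*=1,\qquad z_cz'_{b+1}=0\quad(b\ne c).
\end{gather*}
In a cyclic solution every $a^g_*$ is $1$. The first line therefore says that the old unknowns have values independent of $g$. The second says that, for some $c_0$, we have $z^g_c=1$ exactly when $c=g+c_0$. Call the cyclic solution \emph{normalized} if $c_0=0$. We have proved the following.

\begin{lm}[Rotation Lemma]\label{L:rot}
Exactly one of the $n$ rotations of a cyclic solution of the enlarged system is normalized. The normalized cyclic solutions correspond definably and bijectively to the solutions of the original system.
\end{lm}

We work with the enlarged system until Theorem~\ref{T:coding}. For an equation $e$, let $H_e$ be the Heisenberg group on $V_e\times V_e\times\F$, with product
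\[
(\alpha,\beta,\gamma)(\alpha',\beta',\gamma')=
(\alpha+\alpha',\ \beta+\beta',\ \gamma+\gamma'+Q_e(\alpha,\beta')).
\]
A \emph{torsor} of a group is a non-empty set on which the group acts regularly on the right.

\begin{df}
A \emph{cover} is a tower with the following additional structure, for all $g\in\Zn$, unknowns $p$, equations $e$, points $i,j$, and lines $\kappa,\lambda$. The torsors are pairwise disjoint.

(C1) There is a torsor $L^g_{p,i}$ of $V_p$. A \emph{block} for $(g,p)$ on $\kappa$ is a family $(t_i)_{i\in\kappa}$ with $t_i\in L^g_{p,i}$. Each block has a \emph{value} in $V_p$, and
\[\val\,(t_i+v_i)_i=\val\,(t_i)_i+\textstyle\sum_i v_i.\]
Write $L^g_{e,i}$ for the product of the $L^g_{p,i}$ over the list of unknowns of $e$. Blocks for $(g,e)$, and their values in $V_e$, are defined componentwise.

(C2) There is a torsor $S^g_{e,ij}$ of $H_e$, with maps $s\mapsto s^-\in L^g_{e,i}$ and $s\mapsto s^+\in L^{g+1}_{e,j}$ such that
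\[(s(\alpha,\beta,\gamma))^-=s^-+\alpha,\qquad (s(\alpha,\beta,\gamma))^+=s^++\beta.\]

(C3) A \emph{row} is a family $(s_j)_{j\in\lambda}$ with $s_j\in S^g_{e,ij}$ and all $s_j^-$ equal. A \emph{column} is a family $(s_i)_{i\in\kappa}$ with $s_i\in S^g_{e,ij}$ and all $s_i^+$ equal. Rows and columns have values in $\F$, which satisfy, respectively,
\begin{align*}
\val\,(s_j(\alpha,\beta_j,\gamma_j))_j&=\val\,(s_j)_j+Q_e\bigl(\alpha,\ \val\,(s_j^+)_j+\textstyle\sum_j\beta_j\bigr)+\sum_j\gamma_j,\\
\val\,(s_i(\alpha_i,\beta,\gamma_i))_i&=\val\,(s_i)_i+Q_e\bigl(\val\,(s_i^-)_i,\ \beta\bigr)+\textstyle\sum_i\gamma_i.
\end{align*}

(C4) Let $t$ be a block for $(g,e)$ on $\kappa$, and $t'$ a block for $(g+1,e)$ on $\lambda$. An \emph{array} over $t,t'$ is a family of elements $s_{ij}\in S^g_{e,ij}$, for $i\in\kappa$ and $j\in\lambda$, with $s_{ij}^-=t_i$ and $s_{ij}^+=t'_j$. The values of the $q$ rows and $q$ columns of every such array have sum
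\[Q_e(\val t,\val t')+c_eu_\kappa u_\lambda.\]
\end{df}

We collect into one sort the torsors that differ only in the parameters of $p$ or $e$. The basic relations are those of the tower, the relations linking an element of a torsor to these parameters, and the graphs of the operations above. Covers then form a finitely axiomatizable class. Rotating the superscripts of a cover gives a cover.

A cyclic solution $(a^g)$ defines a \emph{standard cover}. Its torsors are copies of the groups $V_p$ and $H_e$, the maps in (C2) are the first two projections, and the values of blocks, rows, and columns are
\begin{align*}
\val\,(v_i)_{i\in\kappa}&=u_\kappa a^g_p+\textstyle\sum_i v_i,\\
\val\,(\alpha,\beta_j,\gamma_j)_{j\in\lambda}&=Q_e\bigl(\alpha,\ u_\lambda a^{g+1}_e+\textstyle\sum_j\beta_j\bigr)+\sum_j\gamma_j,\\
\val\,(\alpha_i,\beta,\gamma_i)_{i\in\kappa}&=Q_e(u_\kappa a^g_e,\ \beta)+\textstyle\sum_i\gamma_i.
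\end{align*}
Condition (C3) follows on substituting the product of $H_e$. For an array $(\alpha_i,\beta_j,\gamma_{ij})$, put $\alpha=\sum\alpha_i$, $\beta=\sum\beta_j$, $a=u_\kappa a_e^g$, and $b=u_\lambda a_e^{g+1}$. The sum in (C4) is
\[Q_e(\alpha,b+\beta)+Q_e(a,\beta)=Q_e(a+\alpha,b+\beta)+Q_e(a,b),\]
and $Q_e(a,b)=c_eu_\kappa u_\lambda$, as required.

\begin{theorem}[Cover Theorem]\label{T:cover}
Every cover is definably isomorphic, over its tower, to the standard cover of a unique cyclic solution, and this solution is definable in the cover.
\end{theorem}

\begin{proof}
By \eqref{Eq:B} and (C1), there is a unique choice of elements $t^g_{p,i}\in L^g_{p,i}$ for which all blocks on lines of $K_0$ have value $0$. Let $a^g_p$ be the value of the resulting block on $\infty$.

Exactly two elements of $S^g_{e,ij}$ lie over the chosen elements of $L^g_{e,i}$ and $L^{g+1}_{e,j}$, and they differ by $(0,0,1)$. By \eqref{Eq:B} and (C3), applied for each $i$, there is a unique choice among them for which all rows on lines of $K_0$ have value $0$.

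Apply (C4) to the chosen elements. For any $\kappa$ and any $\lambda\in K_0$, it says that the columns on $\kappa$ at the points of $\lambda$ have total value $0$. By \eqref{Eq:B}, every column has value $0$. For $\kappa\in K_0$ and $\lambda=\infty$, the same argument shows that every row on $\infty$ has value $0$. Finally, $\kappa=\lambda=\infty$ gives $Q_e(a^g_e,a^{g+1}_e)=c_e$.

Thus $(a^g)$ is a cyclic solution. Taking the chosen elements as origins identifies the cover with the standard cover, by (C1)--(C3). In a standard cover this procedure selects the identity elements and returns the given solution.
\end{proof}

Call a cover \emph{normalized} if its cyclic solution is.

\section{The relation algebra of a cover}\label{S:algebra}

The proof of the Cover Theorem reads off the solution by using all lines at once, whereas each axiom of a cover involves at most one line for each superscript. The points of our representations will be finite pieces of a cover that are large enough to test the axioms but use only one line for each superscript.

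For $h\in\Zn$, \emph{chart $h$} consists of the tower, the torsors $L^g_{p,i}$ with $i\in\ell_{g+h}$, and the torsors $S^g_{e,ij}$ with $i\in\ell_{g+h}$ and $j\in\ell_{g+h+1}$. By the choice of $(\ell_g)$, covers are axiomatized by finitely many $\forall\exists$ sentences, each of which has all its variables in one chart. Likewise, each basic relation lies within one chart.

By a \emph{test} we mean a condition of one of the following forms: a vector lies in the space with a given index; two vectors are equal, or have product $1$, or have a marked sum; a list is a block for a given unknown and has value $0$; a list is an array for a given equation over given blocks, with given row and column values. In a cover, a test is decided by the atomic type of the elements concerned together with the values of boundedly many operations on them. Fix a number $m$ that bounds the length of these tuples, the arities of the relations, and the number of variables in each axiom.

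A block is \emph{flat} if its value is $0$. An array is \emph{flat} if it lies over flat blocks, and all its columns and all its rows but the first have value $0$. The first row then has value $c_eu_\kappa u_\lambda$. Regard the entries of an array as the edges of the complete bipartite graph $K_{q,q}$ whose vertices are the rows and columns. Multiplying an entry by $(0,0,1)$ changes the values at its two ends. Doing this along paths shows that
\begin{equation}\tag{P}\label{Eq:P}
\parbox{.82\textwidth}{by altering only the edges of a connected subgraph, one can change the values at exactly a prescribed even set of its vertices.}
\end{equation}
In particular, there is a flat array over any two flat blocks.

A \emph{frame of label $h$} over a sub-pretower $\f E$ selects, for each $g$ and each $p$ over $\f E$, a flat block for $(g,p)$ on $\ell_{g+h}$. It also selects, for each $g$ and each $e$ over $\f E$, a flat array over the selected blocks for $(g,e)$ and $(g+1,e)$. Any selection of some flat blocks and of some flat arrays over them extends to a frame.

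Let $m_1$ bound the lengths of the parameter tuples and the numbers of components of elements of the groups $H_e$. Fix a finite pretower $\f D$ into which every pretower with at most $2mm_1$ generators embeds. One exists inside any tower that is $d$-rich for all $d$, and so one can be found by search.

\begin{df}
A \emph{window} $x$ of a cover $\f X$ consists of a label $h_x\in\Zn$, an embedding $\xi_x$ of $\f D$ into the tower, and a frame of label $h_x$ over $\xi_x(\f D)$. Its \emph{entries} are the elements of $\xi_x(\f D)$, and the translates of the selected torsor elements by group elements with components in $\xi_x(\f D)$. The set of windows is $\Omega(\f X)$.
\end{df}

Index the entries by pulling parameters and group elements back to $\f D$ and by replacing each superscript $g$ with $g+h_x$. The entries then form a list $(x_\mu:\mu\in\Lambda)$ without repetitions, and the finite set $\Lambda$ is the same for all windows. By flatness and (C1)--(C3), the atomic type of this list depends only on $h_x$. Conversely, every list of that atomic type, in any cover, comes from a unique window with that label. A rotation of the cover adds a constant to all labels and leaves the lists unchanged.

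Suppose that the frames of two windows select elements from the same torsor. The group element that carries the first to the second is a \emph{transition}. For a sequence $\bar x$ of windows, let $\f E(\bar x)$ be the sub-pretower generated by their images of $\f D$ and by the components of all transitions between them. Compute a number $d$ that bounds the size of $\f E(\bar x)$ whenever $\bar x$ has length at most $q$. Call a cover \emph{rich} if its tower is $d$-rich.

\begin{lm}[Window Lemma]\label{L:window}
In a rich cover, any $m$ or fewer elements of chart $h$ are entries of one window of label $h$.
\end{lm}

\begin{proof}
Let $\f E_0$ be generated by those of the given elements that lie in the tower, and by the parameters of the torsors containing the others. Choose a frame of label $h$ over $\f E_0$. Each given torsor element is a translate of a selected one. Adjoin the components of these translations to $\f E_0$. The resulting pretower has at most $2mm_1$ generators, so it embeds into $\f D$. By richness, the inverse of this embedding extends to an embedding $\xi$ of $\f D$ into the tower. Extend the frame to $\xi(\f D)$.
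\end{proof}

Sequences $\bar x$ in $\Omega(\f X)$ and $\bar x'$ in $\Omega(\f X')$ are \emph{congruent} if they have the same labels and there is an isomorphism $\theta\colon\f E(\bar x)\to\f E(\bar x')$ such that $\theta\xi_{x_a}=\xi_{x'_a}$ for all $a$, and $\theta$ sends each transition to the corresponding transition. They are \emph{similar} if they become congruent after a rotation of $\f X'$. Any two single windows are similar.

\begin{lm}[Extension Lemma]\label{L:ext}
Let $\bar x$ and $\bar x'$ be similar sequences of fewer than $q$ windows in rich covers $\f X$ and $\f X'$. For every window $z$ of $\f X$ there is a window $z'$ of $\f X'$ such that $\bar xz$ and $\bar x'z'$ are similar.
\end{lm}

\begin{proof}
We may assume that the sequences are congruent by means of $\theta$. Extend $\theta$ to an embedding of $\f E(\bar xz)$ into the tower of $\f X'$, and put $h_{z'}=h_z$ and $\xi_{z'}=\theta\xi_z$.

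Suppose that $z$ and some $x_a$ select from the same torsor, with transition $\eta$ from $x_a$ to $z$. In the corresponding torsor of $\f X'$, \emph{prescribe} for $z'$ the element selected by $x'_a$, translated by $\theta(\eta)$. This does not depend on $a$, because $\theta$ preserves the group operations and the transitions within $\bar x$. It suffices to complete the prescribed elements to a frame.

Consider first a block of $z'$, on a line $\kappa$. If some $x_a$ has the corresponding block on the same line, then the whole block is prescribed. The transitions have sum $0$, since the blocks of $x_a$ and $z$ are flat, so the prescribed block is flat. Otherwise each $x_a$ prescribes at most one element, because distinct lines share at most one point. One of the $q$ elements is then free, and the block can be made flat.

Consider next an array of $z'$. By (C2), its prescribed entries lie over the blocks just chosen. Choose the other entries arbitrarily over those blocks. In the graph $K_{q,q}$, each $x_a$ prescribes no edge, one edge, all edges at one vertex, or all edges. Suppose that it prescribes all edges at some vertex. The value there is computed by (C3) from the transitions and from values of blocks, rows, and columns of $x'_a$. The latter values equal those of $x_a$, by flatness. Hence the value at this vertex is the same as in $z$.

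If one $x_a$ prescribes all edges, we are done. Otherwise delete, for each $x_a$, the single edge or the vertex that it prescribes. There are fewer than $q$ deletions, and any two vertices of $K_{q,q}$ are joined by $q$ internally disjoint paths. The remaining graph is therefore connected, and none of its edges is prescribed. It contains every vertex whose value differs from that in $z$, and by (C4) the number of these vertices is even. Correct them by \eqref{Eq:P}. The array is now flat.
\end{proof}

For $c\in\Zn$ and $\mu,\nu\in\Lambda$, define relations on $\Omega(\f X)$ by
\[\Delta_c=\{(x,y):h_y-h_x=c\},\qquad E_{\mu\nu}=\{(x,y):x_\mu=y_\nu\}.\]

\begin{lm}\label{L:algebra}
For a rich cover $\f X$, these relations generate a finite integral algebra of relations on $\Omega(\f X)$. Up to an isomorphism that preserves the generators, it does not depend on $\f X$.
\end{lm}

\begin{proof}
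There are finitely many similarity classes of pairs of windows, since $\f E(xy)$ has bounded size and there are boundedly many transitions. The identity relation is one class, and the converse of a class is a class. By the Extension Lemma, every class that occurs in one rich cover occurs in all of them. Since $q\ge3$, that lemma also shows that the composite of two classes is a union of classes, and the same union in all rich covers. The unions of classes thus form a finite integral algebra independent of $\f X$.

Each generator is a fixed union of classes. Indeed, two entries in a common torsor are equal exactly when the transition satisfies an equation whose other terms come from the two images of $\f D$. Pass to the subalgebra that they generate.
\end{proof}

Assume for the next theorem that a cover exists and that all covers are rich. Let $\f A$ be the algebra of Lemma~\ref{L:algebra}.

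\begin{theorem}[Reconstruction Theorem]\label{T:rec}
The construction $\f X\mapsto\Omega(\f X)$ is one half of a bi-interpretation between the theory of normalized covers and $\Th(\f A)$.
\end{theorem}

\begin{proof}
Fix a cover $\f X$ for comparison, and let a representation of $\f A$ on a set $U$ be given. Choose $o\in U$, and give $x\in U$ the label $h_x$ for which $(o,x)\in\Delta_{h_x}$.

For $x,y\in U$ there are windows $x^\circ,y^\circ$ of $\f X$ with the same labels such that $(x,y)$ and $(x^\circ,y^\circ)$ lie in the same atom. This is because every atom of an integral algebra has full domain. Call such a pair a \emph{copy} of $(x,y)$. As both sets carry representations,
\begin{equation}\tag{1}\label{Eq:r1}
\parbox{.82\textwidth}{for every window $z^\circ$ of $\f X$ there is $z\in U$ such that $(x^\circ,z^\circ)$ and $(y^\circ,z^\circ)$ are copies of $(x,z)$ and $(y,z)$.}
\end{equation}

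\emph{Step 1: a structure $\f X'$.} Identify $(x,\mu)$ and $(y,\nu)$ in $U\times\Lambda$ when $(x,y)\in E_{\mu\nu}$. This is an equivalence relation, because the necessary inclusions between the generators, their converses, and their products hold in $\f A$. Write $x_\mu$ for the class of $(x,\mu)$, and call it an entry of $x$. Give the list $(x_\mu)$ the sorts and the atomic type of a window of label $h_x$. Two such lists agree on their common entries, as one sees in a copy. This defines a structure $\f X'$, in which a basic relation holds only if it holds within one list.

\emph{Step 2: $\f X'$ is a cover.} Let $\bar b$ be a list of entries of $x$ and $y$, and $\bar b^\circ$ the corresponding list in a copy. Let $\bar c^\circ$ be further elements of $\f X$, and suppose that $\bar b^\circ\bar c^\circ$ lies in one chart and has length at most $m$. The Window Lemma and \eqref{Eq:r1} show that
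\begin{equation}\tag{2}\label{Eq:r2}
\parbox{.82\textwidth}{some $z\in U$ has among its entries $\bar b$ and a list $\bar c$ such that $\bar b\bar c$ has the atomic type of $\bar b^\circ\bar c^\circ$.}
\end{equation}
By induction, any $m$ or fewer elements of a chart of $\f X'$ are entries of a single point of $U$. Given values $\bar b$ of the universal variables of an axiom, pass to a copy, choose witnesses $\bar c^\circ$ in $\f X$, and apply \eqref{Eq:r2}. Thus $\f X'$ satisfies the axioms. It also follows from \eqref{Eq:r2} that a test on entries of $x$ and $y$ has the same outcome as in a copy.

\emph{Step 3: $U$ is the set of windows of $\f X'$.} Each $x\in U$ determines a window of $\f X'$. Distinct points determine distinct windows, since $\Delta_0\cap\bigcap_\mu E_{\mu\mu}$ is the identity.

Let $w$ be any window of $\f X'$, of label $h$. We specify a window in stages. First the embedding of $\f D$ is built up from the least sub-pretower, by adjoining one vector at a time in a space whose index is already present. Then the blocks are selected one at a time, and then the arrays. At each stage, finitely many tests decide whether the new choice is admissible. For a new vector $v$, they concern its index and, for each old vector $v'$ in its space, the conditions $v\ne v'$, the value $\ip v{v'}$, and the mark of $v+v'$. In $\f X$, every admissible sequence of choices extends to a window, by richness.

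We show by induction that some $x\in U$ of label $h$ agrees with $w$ up to any given stage. At the start, any point of label $h$ will do. Suppose that $x$ agrees with $w$ so far. By Step 2, the at most $m$ elements that $w$ chooses at the next stage are entries of some $y\in U$. In a copy $(x^\circ,y^\circ)$ the same tests are passed. Hence the earlier choices of $x^\circ$, followed by the corresponding entries of $y^\circ$, extend to a window $z^\circ$ of label $h$. The point $z$ given by \eqref{Eq:r1} agrees with $w$ through the next stage.

Thus $U$ is in bijection with $\Omega(\f X')$. The bijection preserves the generators of $\f A$, and $\f X'$ is rich by assumption, so it is an isomorphism of representations.

\emph{Step 4: removal of the parameter.} All this is definable from $o$. Changing $o$ merely rotates $\f X'$, and every rotation occurs. By the Rotation Lemma and the Cover Theorem, the points $o$ for which $\f X'$ is normalized form a non-empty definable set, and they all give the same cover. So no parameter is needed. Finally, if $U=\Omega(\f X)$ for a normalized $\f X$, then evaluating entries is a definable isomorphism from $\f X'$ to $\f X$, by the Window Lemma.
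\end{proof}

\begin{theorem}[Coding Theorem]\label{T:coding}
From a bilinear system and an odd prime $q$ one can compute a number $d$ with the following property. Suppose that the system has a solution on some tower, and that all towers on which it has a solution are $d$-rich. Then the theory of towers with a solution is bi-interpretable with $\Th(\f A)$ for a finite integral relation algebra $\f A$, computable from the system and $q$. All representations of $\f A$ satisfy the same $q$-variable sentences.
\end{theorem}

\begin{proof}
The bi-interpretation is obtained from Lemma~\ref{L:rot} and Theorems~\ref{T:cover} and~\ref{T:rec}. By the Extension Lemma, keeping the pebbled sequences similar wins the $q$-pebble game on any two representations. To compute $\f A$, search for a finite list of terms in the generators, a table, and a proof from the axioms of covers that these terms are the atoms of an algebra that has this table and contains the generators. The search ends by Lemma~\ref{L:algebra} and the completeness theorem.
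\end{proof}

\section{Universal conditions}\label{S:univ}

In a bilinear system, the value of one unknown cannot be a parameter of another. We now remove this restriction, and allow arbitrary Boolean combinations of equations.

Consider towers that consist of one plain space $W$ and finitely many families (possibly none) of free spaces $V^j_t$, indexed by all $t\in W^r$. Expand them by finitely many functions, with predicates treated as functions into $\F$. A function that has an argument or a value in a free space must have a tuple $t$ among its arguments, and all its free spaces must have index $t$. A \emph{universal condition} is a sentence $\forall t\,\forall\bar z\,\psi$ in this language, where $\psi$ is quantifier-free and all variables and terms in free spaces have the same index $t$. Its \emph{models} are the expanded towers that satisfy it.

\begin{theorem}\label{T:univ}
From a universal condition and an odd prime $q$ one can compute a number $d$ with the following property. If the condition has a model, and all its models are $d$-rich, then the theory of its models is bi-interpretable with $\Th(\f A)$ for an algebra $\f A$ as in the Coding Theorem.
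\end{theorem}

\begin{proof}
By introducing variables for subterms, write the condition as
\[\forall t\,\forall\bar z\ \Bigl(\bigwedge_{k<l}f_k(\bar z_k)=y_k\ \longrightarrow\ \chi(t,\bar z)\Bigr).\]
Here the $f_k$ are added functions, the $\bar z_k$ and $y_k$ are among the variables, and $\chi$ is quantifier-free in the language of the tower. Call an assignment $b=(t,\bar z)$ \emph{forbidden} if $\chi$ fails. For such $b$, let $N_b$ be the orthogonal sum of $W$ and one copy of the range of $y_k$ for each $k$. A summand $\F$ is replaced here by a non-degenerate alternating plane $\F^2$ containing it. The condition says exactly that
\[v_b=\bigl(0,\ (f_k(\bar z_k)+y_k)_{k<l}\bigr)\in N_b\]
is non-zero for every forbidden $b$.

Add to the tower a sort of pointed spaces $U_b$, indexed by the forbidden tuples. Take as unknowns the values of the added functions, the components of the values of maps $\Phi_b\colon U_b\to N_b$, and the values of maps $\Psi_b\colon N_b\to U_b$. For $x,x'\in U_b$ and $y,y'\in N_b$, impose the equations
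\begin{gather*}
\ip{\Phi_bx}{y}=\ip x{\Psi_by},\quad
\ip{\Phi_bx}{\Phi_bx'}=\ip x{x'},\quad
\ip{\Psi_by}{\Psi_by'}=\ip y{y'},\tag{1}\\
\ip{\Phi_bx}y=\ip{v_b}y\quad\text{if $x$ is marked}.\tag{2}
\end{gather*}
By Convention~\ref{Co:star}, this is a bilinear system. Equations (1) give
\[\ip{\Phi_b\Psi_by'}{y}=\ip{y'}y,\qquad \ip x{\Psi_b\Phi_bx'}=\ip x{x'}.\]
By non-degeneracy, they therefore say that $\Phi_b$ and $\Psi_b$ are mutually inverse linear isometries. Equation (2) says that $\Phi_b$ sends the marked vector to $v_b$.

In a solution, then, $v_b\neq0$, and $U_b$ is definably identified with $N_b$ pointed by $v_b$. Conversely, every model of the condition yields a solution in this way. The two theories are bi-interpretable. If $d_0$ is given by the Coding Theorem, take $d=2d_0$. In a $d$-rich model, $W$ and hence every $U_b$ has dimension at least $2d_0$, so the enlarged tower is $d_0$-rich.
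\end{proof}

\section{Sequential theories}\label{S:seq}

A one-sorted theory $T$ is \emph{sequential} if, for some formula $x\in y$, it proves
\[\exists y\,\forall x\,(x\notin y),\qquad
\forall y,z\,\exists y'\,\forall x\,(x\in y'\leftrightarrow x\in y\vee x=z).\]
See \cite{FV} for this form of the definition. Fix such a $T$, in a relational signature, and let $M$ be an arbitrary model. The \emph{extension} of an object $y$ is $\{x:x\in y\}$. Kuratowski pairs determine their components even without extensionality. Hence every definable set is the image of a definable partial function on $M$.

A definable family of subsets of a definable set $B$ is itself a definable set, since we may identify indices of equal subsets. Call the family \emph{inductive} if it contains $\varnothing$ and is closed under adding one element. The images of extensions form such a family. Call a family a \emph{ring} if it contains $\varnothing$ and all singletons, and is closed under union and difference. Write $+$ for symmetric difference. The next proof is an instance of Solovay's shortening method.

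\begin{lm}[Ring Lemma]\label{L:ring}
Every inductive family of subsets of a non-empty definable set $B$ includes a definable ring with a definable additive map $\varepsilon$ into $\F$ that takes the value $1$ on singletons.
\end{lm}

\begin{proof}
Starting from the given family $\mc C_0$, put
\begin{align*}
\mc C_1&=\{x\in\mc C_0: x\cap y\in\mc C_0\text{ for all }y\in\mc C_0\},\\
\mc C_2&=\{x\in\mc C_1: x\cup y\in\mc C_1\text{ for all }y\in\mc C_1\},\\
\mc C_3&=\{x\in\mc C_2: x\setminus y\in\mc C_2\text{ for all }y\in\mc C_2\}.
\end{align*}
The family $\mc C_1$ is inductive and closed under intersection. The family $\mc C_2$ contains $\varnothing$ and the singletons, and is closed under union and, by distributivity, intersection. Finally $\mc C_3$ is a ring, since $(x\setminus y)\setminus y'=x\setminus(y\cup y')$. Thus every inductive family includes a ring.

Take also a ring $\mc P$ of subsets of $B\times B$. Let $\mc E$ consist of those $x\in\mc C_3$ that have a fixed-point-free involution with graph in $\mc P$. This family is invariant under $x\mapsto x+\{b,b'\}$ for $b\ne b'$: add a pair, or replace one point by the other, or remove both and match their partners. Therefore
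\[\{x\in\mc C_3:\ x+\mc E=\mc E\}\]
is a subgroup of $\mc C_3$ that contains all two-element sets. It contains no singleton, because $\mc E$ contains $\varnothing$ and no singleton. The singletons lie in one coset. The union of the subgroup and this coset is an inductive family with the required map $\varepsilon$. Pass to a ring inside it.
\end{proof}

The extensions $x$ for which $\{m\in x:m\notin m\}$ is also an extension form an inductive family. Choose a ring $\mc N$ inside it. If $x\in\mc N$ and $r$ has extension $\{m\in x:m\notin m\}$, then $r\notin x$ by Russell's argument. So any finitely many members of $\mc N$ are properly included in another member.

Put $B=M\times M\times\mc N$. For $\beta=(m,j,x)$ in $B$, call $m$ the \emph{root} and $x$ the \emph{level} of $\beta$. Take an inductive family of subsets of $B$, and keep only the sets whose set of roots is in $\mc N$ and whose levels have an upper bound in $\mc N$. The family is still inductive. Let $\mc C$ and $\varepsilon$ be given by the Ring Lemma, and put
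\[W=\mc C\times\mc C,\qquad \ip{(x,y)}{(x',y')}=\varepsilon(x\cap y')+\varepsilon(y\cap x').\]
For $w=(x,y)$, let $\supp w\in\mc N$ be the set of roots of elements of $x\cup y$. For $R\seq M$ put $W_R=\{w:\supp w\seq R\}$.

Fix a definable surjection $\nu\colon M\to W$, and put $Z_j=\{\nu(m):m\in j\}$. Every finite subset of $W$ is some $Z_j$. Write $\hat\beta=(\{\beta\},\varnothing)$. Let $Y$ be the set of vectors $\hat\beta+v$ such that $\beta=(m,j,x)$, $v\in Z_j$, and every level occurring in $v$ is a proper subset of $x$. Such a vector is non-zero, and it determines $\beta$ as its only element of greatest level. Put $\pi(\hat\beta+v)=m$. Thus
\[\pi(w)\in\supp w\qquad\text{for all }w\in Y.\]

\begin{lm}[Witness Lemma]\label{L:wit}
For every non-empty $R\seq M$, the free space $W_R$, marked by $Y\cap W_R$, is non-degenerate and $d$-rich for all $d$.
\end{lm}

\begin{proof}
A non-zero vector of $W_R$ has product $1$ with $(\{\beta\},\varnothing)$ or with $(\varnothing,\{\beta\})$, for any $\beta$ occurring in it. So the form is non-degenerate.

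Let $D$ be a finite subspace, $\lambda$ a functional on $D$, and $G\seq D$. It suffices to find $y\in W_R\setminus D$ that induces $\lambda$ and satisfies $Y\cap(y+D)=y+G$. Choose $y_0\in W_R$ inducing $\lambda$. Choose $m\in R$, an object $j$ with $Z_j=y_0+G$, and a level $x$ that properly includes all levels occurring in $y_0$ or in $D$. For $\beta=(m,j,x)$, the vector $y=\hat\beta+y_0$ is as required.
\end{proof}

A marked vector of $W_R$ thus names an element of $R$, although the spaces $W_R$ have the same extension properties for all non-empty $R$. This is how existential statements will be enforced.

\begin{theorem}[Universality Theorem]\label{T:main}
For a consistent sequential theory $T$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $T$ is finitely axiomatizable.
\item[(ii)] $T$ is bi-interpretable with $\Th(\f A)$ for some finite integral representable relation algebra $\f A$.
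\end{enumerate}
For any given $k$, the algebra can be chosen so that $\Th(\f A)$ decides every $k$-variable sentence.
\end{theorem}

\begin{proof}
Condition (ii) implies (i) because $\Th(\f A)$ is finite. Assume (i). We shall find a universal condition that is bi-interpretable with $T$ and whose models are $d$-rich for all $d$. Theorem~\ref{T:univ}, with $q\ge k$, then completes the proof.

\emph{Step 1: a sentence about $W$.} Identify $m\in M$ with the vector $(\varnothing,\{(m,m,\varnothing)\})$, and extend $\nu$ and $\pi$ to $W$ by the value $0$. For $a\in W$, let $[a]$ be the extension of $a$ if $a\in M$ and this extension is in $\mc N$, and let $[a]=\varnothing$ otherwise. Let $\Dif(w,a,a')$ mean $[a']=\supp w\setminus[a]$.

Let $\f W(M)$ be the plain space $W$, expanded by the predicates $Y$ and $M$, the basic relations of $M$, the relations $m\in[a]$ and $\Dif$, and the functions $\nu$ and $\pi$. The copies of the structures $\f W(M)$ are the models of one sentence $\tau$. It says that $M$ satisfies $T$, and that $\nu$ induces an isomorphism from $\f W(M)$, constructed as a quotient of $M$, onto the whole structure. This sentence is bi-interpretable with $T$.

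Write $\tau$ with $\neg$, $\wedge$, and existential quantifiers over $W$, and add a predicate $P_\psi$ for each subformula $\psi$. The assertion that these predicates have their intended meanings, and that $P_\tau$ holds, consists of a universal sentence $\tau_0$ and the sentences
\begin{equation}\tag{1}\label{Eq:m1}
\forall\bar x\,\bigl(P_{\exists y\psi}(\bar x)\to\exists y\,P_\psi(\bar x,y)\bigr).
\end{equation}

\emph{Step 2: sets of witnesses.} Pad the tuples $\bar x$ to a common length, and put $R_\psi(\bar x)=\{m\in M:P_\psi(\bar x,\nu(m))\}$. An \emph{address} is a triple $\iota=(\psi,j,t)$, where $\psi$ occurs in \eqref{Eq:m1}, $j\in\{0,1\}$, and $t=(t_0,a,b,\bar x)$ is a tuple from $W$. If $t_0\notin M$, put $R_\iota=\varnothing$. (The coordinate $t_0$ is included for use in Theorem~\ref{T:defeq}.) If $t_0\in M$, put
\[
R_\iota=\begin{cases}R_\psi(\bar x)&\text{if }j=0,\\
([a]\cap R_\psi(\bar x))\cup([b]\setminus R_\psi(\bar x))&\text{if }j=1.\end{cases}
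\]
Call $\iota'=(\psi,1,(t_0,a',b',\bar x))$ a \emph{remainder} of $(\iota,w)$ if
\[
\begin{cases}a'=0\text{ and }\Dif(w,0,b')&\text{when }j=0,\\
\Dif(w,a,a')\text{ and }\Dif(w,b,b')&\text{when }j=1.\end{cases}
\]
Both this relation and the relation $m\in R_\iota$ are quantifier-free. In a model of $\tau$, every $(\iota,w)$ has a remainder, and every remainder satisfies
\begin{equation}\tag{2}\label{Eq:m2}
R_{\iota'}=\supp w\setminus R_\iota\qquad\text{if }t_0\in M.
\end{equation}

\emph{Step 3: the universal condition.} Take a free space $V_\iota$ for each address. Add predicates $N(\iota)$, and functions $f_\iota\colon V_\iota\to W$ and $g_\iota\colon W\to V_\iota$. Impose the following requirements.
\begin{enumerate}
\item[(a)] The sentence $\tau_0$ holds, and $\pi$ maps $Y$ into $M$.
\item[(b)] If $m\in R_\iota$, then $N(\iota)$. If $t_0\in M$ and $P_{\exists y\psi}(\bar x)$, then $N(\psi,0,t)$.
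\item[(c)] The map $f_\iota$ preserves addition and the form, and $s$ is marked if and only if $f_\iota(s)\in Y$. Moreover $g_\iota f_\iota(s)=s$, and $g_\iota(w)=0$ unless $f_\iota g_\iota(w)=w$.
\item[(d)] If $N(\iota)$ and $s\in V_\iota$ is marked, then $\pi(f_\iota(s))\in R_\iota$.
\item[(e)] If $\neg N(\iota)$, then $f_\iota g_\iota(w)=w$. If $N(\iota)$ and $\iota'$ is a remainder of $(\iota,w)$, then $f_\iota g_\iota(w)=w$ if and only if $\neg N(\iota')$.
\end{enumerate}
Together they form a universal condition.

A model $M$ of $T$ defines a model of this condition. Give $\f W(M)$ the intended predicates $P_\psi$, and let $N(\iota)$ mean $R_\iota\ne\varnothing$. Let $V_\iota$ be a copy of $W_{R_\iota}$ if $N(\iota)$, and of $W$ otherwise, marked by $Y$. Let $f_\iota$ be the inclusion, and $g_\iota$ its inverse extended by $0$. Then (d) holds because $\pi(w)\in\supp w$, and (e) holds by \eqref{Eq:m2}. By the Witness Lemma, this is a tower that is $d$-rich for all $d$.

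\emph{Step 4: there are no other models.} Take any model of the condition. Every $V_\iota$ has a marked vector, by the definition of a tower. So $Y$ and $M$ are non-empty, by (c) and (a). By (b) and (d), $N(\iota)$ holds exactly when $R_\iota\ne\varnothing$. The second part of (b) now gives \eqref{Eq:m1}. Hence the predicates $P_\psi$ have their intended meanings, $\tau$ holds, and $W$ is definably identified with $\f W(M)$.

By (e) and \eqref{Eq:m2}, the range of $f_\iota$ is $W_{R_\iota}$ if $N(\iota)$, and is $W$ otherwise. By (c), the maps $f_\iota$ complete a definable isomorphism with the model of Step 3.
\end{proof}

Call a sequential theory \emph{extensional} if the formula $\in$ can be chosen together with a definable class of objects, called \emph{codes}, as follows. Some code is empty, the result of adding any object to the extension of a code is the extension of a code, and distinct codes have distinct extensions.

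We use two results of Friedman and Visser \cite[Sections 4 and 5]{FV}. First, in a sequential theory, two definable sets with definable injections into each other are in definable bijection. Second, if one half of a bi-interpretation keeps the universe and equality unchanged, then the two theories are definitionally equivalent.

\begin{theorem}\label{T:defeq}
Every consistent, finitely axiomatizable, extensional sequential theory is definitionally equivalent to $\Th(\f A)$ for an algebra $\f A$ as in Theorem~\textnormal{\ref{T:main}}.
\end{theorem}

\begin{proof}
Carry out the preceding construction using only codes. Kuratowski pairs now give a definable injection of $M\times M$ into $M$. If a definable set injects definably into $M$, then so does the inductive family of its coded subsets. We may therefore assume that $\mc N$, $\mc C$, and $W$ inject definably into $M$, and that $\nu$ is a left inverse of the injection of $W$.

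Let $\Omega$ be the set of windows of the standard cover defined by $M$. A window is described by a tuple of elements of $W$ and of finite sets of tags, so $\Omega$ injects definably into $M$. By the two results just quoted, it remains to define an injection of $M$ into $\Omega$. It suffices to do so in each model separately. By compactness, finitely many formulas will then serve for all models, and they can be combined by cases.

Fix $M$. Let $W^\circ$ consist of the vectors whose two components are finite sets of definable elements of $B$. The proof of the Witness Lemma applies to $W^\circ$, since $m$, $j$, and $x$ can now be chosen to be definable. Thus $W^\circ$ is non-degenerate and $d$-rich for all $d$.

We embed $\f D$ into the tower, one sort at a time. Embed its plain space into $W^\circ$, using only vectors all of whose levels are non-empty. These vectors form an infinite non-degenerate subspace disjoint from $M$. Every address $\iota$ over the image has $t_0\notin M$, so $V_\iota$ is a copy of $W$. Embed the free spaces of $\f D$ into the corresponding copies of $W^\circ$.

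On the elements chosen so far, all the added functions take values in $\F$ or in copies of $W^\circ$. Indeed, $\nu$ vanishes, the values of $\pi$ are $0$ or definable members of $M$, and $f_\iota$ and $g_\iota$ are identifications. So for each forbidden $b$ over these elements, the vector $v_b$ of Theorem~\ref{T:univ} lies in the subspace of $N_b$ obtained by replacing $W$ with $W^\circ$. Embed the pointed spaces of $\f D$ into these infinite non-degenerate subspaces. We have obtained an embedding $\xi$ of $\f D$ all of whose values are definable.

For a frame of label $0$ over $\xi(\f D)$, start with the flat blocks $(u_\kappa a^g_p,0,\dots,0)$. Fix one of the blocks belonging to the unknown $\nu(0)$, whose range is $W$. Given $m\in M\seq W$, add $m$ to the first two elements of this block, which remains flat. An array over given blocks is specified by finitely many bits, so we may take the lexicographically first flat arrays. The resulting window is definable from $m$, uniformly in $m$, and it determines $m$.
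\end{proof}

\begin{cor}\label{C:gb}
Each of the following theories, if consistent, is definitionally equivalent to the theory of a finite integral relation algebra: G\"odel--Bernays set theory $\mathsf{GB}$, Quine's $\mathsf{NF}$, the second-order arithmetic $\mathsf{ACA}_0$, and the fragments $\mathsf I\Sigma_k$ of Peano arithmetic for $k\ge1$. \textnormal{(}All are taken in one-sorted form.\textnormal{)} The same holds for their consistent finite extensions.
\end{cor}

\begin{proof}
These theories are well known to be finitely axiomatizable; see \cite{Ha} for $\mathsf{NF}$ and \cite{HP} for the arithmetics. For extensionality, use membership in $\mathsf{NF}$, and binary expansions in $\mathsf I\Sigma_k$. In $\mathsf{ACA}_0$, code a finite collection of numbers and sets by listing the numbers in increasing order and the sets in lexicographic order. In $\mathsf{GB}$, given a finite sequence of classes $A_i$, take the least ordinal $\alpha$ for which distinct $A_i$ have distinct intersections with $V_\alpha$. The class
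\[\{(A_i\cap V_\alpha,\varnothing):i\}\ \cup\ \{(A_i\cap V_\alpha,\{x\}):i,\ x\in A_i\}\]
depends only on the collection of the $A_i$ and determines it. Use these classes as codes.
\end{proof}

With membership as its primitive notion, set theory can express each of its sentences with three variables \cite{TG}. With the primitive notions of Corollary~\ref{C:gb}, it is axiomatized by three-variable sentences and decides all of them.

\section{Arbitrary sentences and finite representations}

Sequential theories have no finite models. For an arbitrary sentence, the same method recovers all models, and it gives an exact correspondence for the ordered finite ones.

\begin{theorem}\label{T:all}
From a satisfiable first-order sentence $\varphi$ one can compute a finite integral representable relation algebra $\f A$ with the following properties.
\begin{enumerate}
\item[(i)] One fixed interpretation defines a linearly ordered model of $\varphi$ in every representation of $\f A$, and every well-ordered model of $\varphi$ arises in this way, up to isomorphism.
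\item[(ii)] A representation is finite if and only if the model it defines is finite. The interpretation induces a bijection between isomorphism types of finite representations and of linearly ordered finite models of $\varphi$.
\item[(iii)] Every finite representation is rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\chi$ be a sentence that includes the axioms of linear order. Add a constant for the least element, predicates for the subformulas, and functions that give least witnesses (or the least element, if there is no witness). This yields a universal sentence $\chi^*$ that implies $\chi$, and every well-ordered model of $\chi$ has exactly one expansion to a model of $\chi^*$.

Let $\sigma(\chi)$ be the following universal condition on a single plain space $W$. A projection and an involution identify $W$ with $C\times C$ for a subspace $C$. This subspace is a Boolean ring, not necessarily with unit, and has an additive map $\varepsilon$ into $\F$. The form on $W$ is $\varepsilon(xy')+\varepsilon(yx')$. A predicate $M$ holds only of atoms of $C$ on which $\varepsilon$ is $1$, and $M$ carries a model of $\chi^*$. A function assigns to each non-zero $x\in C$ the least member of $M$ below $x$. All functions and predicates vanish outside their intended domains.

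Every well-ordered model $M$ of $\chi$ gives a model of $\sigma(\chi)$, with $C$ the ring of finite subsets of $M$. In any model of $\sigma(\chi)$, the map $x\mapsto\{m\in M:m\le x\}$ is an injective ring homomorphism whose range contains the singletons. So if $M$ is finite, the whole structure is finite, rigid, and determined by $M$. In all cases $\dim W\ge2|M|$. Let $d(\chi)$ be the number that Theorem~\ref{T:univ} assigns to $\sigma(\chi)$ and $q=3$. That theorem applies provided that $\chi$ has a well-ordered model and all its models have at least $d(\chi)$ elements.

We arrange this by padding. For a Turing machine $e$, let $\rho_e$ be the usual sentence that describes its computation on empty input, with the linearly ordered universe as time axis and with the last moment as the moment of halting. If $e$ halts after $s$ steps, then $\rho_e$ has exactly one model, which is finite and has at least $s$ elements. Let $\chi_e$ say that the structure is the disjoint union of a linearly ordered model of $\varphi$ and, above it in the order, a model of $\rho_e$. By Kleene's recursion theorem, some machine $e$ computes $d(\chi_e)$, runs for that many further steps, and halts. Such an $e$ can be found effectively from $\varphi$. Apply Theorem~\ref{T:univ} to $\sigma(\chi_e)$.
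\end{proof}

\begin{cor}
For every $k\ge1$, some finite integral relation algebra has exactly $k$ representations up to isomorphism, all of them finite and rigid.
\end{cor}

\begin{proof}
Let $\varphi$ say, in the language of equality, that there are at most $k$ elements.
\end{proof}

An integral representable algebra that has no representation with a transitive automorphism group was constructed by Andr\'eka, D\"untsch, and N\'emeti \cite{ADN}.

Theorem~\ref{T:all} also transfers Trakhtenbrot's theorem to relation algebras. Applied to the disjunction of an arbitrary sentence with an axiom of infinity, it shows that the existence of a finite representation is undecidable for finite integral representable algebras.

The algebras constructed here are very large, and the relations $\Delta_c$ show that they are not symmetric.

\begin{prb}
Can the algebra in Theorem~\ref{T:main} be chosen so that converse is the identity function?
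\end{prb}

The formalization of Tarski and Givant needs only ordered pairs, whereas the Ring Lemma uses the coding of arbitrary finite sets.

\begin{prb}
Which finitely axiomatizable theories with pairing are bi-interpretable with the theory of a finite relation algebra?
\end{prb}

\end{document}
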